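# Monadic games of uncountable length are determined in L

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Büchi–Landweber theorem was extended by Rabinovich to all countable ordinals: games with monadic second-order payoff are determined, and the winner is computable. Larson and Shelah showed that determinacy can fail at length $\omega_1$, and Shelah conjectured that it can also hold. We prove this conjecture. If $V=L$, then for every $\alpha<\omega_2$ all monadic games of length $\alpha$ are determined and the winner is computable. We also show that it is decidable whether ZFC proves that a given player wins a given monadic game of length $\omega_1$.

## 1. Introduction

Let $\varphi$ be a monadic second-order (MSO) sentence about words over a finite alphabet $\Sigma_{\rm I}\times\Sigma_{\rm II}$. The *monadic game* $G(\alpha,\varphi)$ has $\alpha$ rounds. In each round player I chooses a letter of $\Sigma_{\rm I}$, and then player II chooses a letter of $\Sigma_{\rm II}$. The play is won by I if the resulting word satisfies $\varphi$. We say that a player *wins a game* if he has a winning strategy. Church's synthesis problem over $\alpha$ asks which player wins.

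**Previous results.** Büchi and Landweber [BL69] proved determinacy and decidability for $\alpha=\omega$. Shomrat extended this to $\alpha<\omega^\omega$ (see [Ra09]), and Rabinovich [Ra09] to all countable $\alpha$.

At $\omega_1$, MSO can express stationarity. Larson and Shelah [LS08] studied one monadic game of this length, the stationary set splitting game. They showed that it is consistent for either player to win it, or neither. It is determined in $L$ and undetermined under Martin's Maximum. The following conjecture is recorded at the end of [Ra09], where it is attributed to Shelah.

> **Conjecture.** It is consistent with ZFC that $G(\omega_1,\varphi)$ is determined for every $\varphi$.

Other results on long games do not cover this class. Cristau and Horn [CH08] solve graph games of ordinal length whose limit transitions depend only on the cofinally visited states. Neeman [Ne07] uses large cardinals to prove determinacy for a different class of games of length $\omega_1$.

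**New results.** "Club" means closed and unbounded, in $\omega_1$ unless stated otherwise. Consider the hypothesis

> **(H)** There is $Z\subseteq\omega_1$ such that every club contains a club that belongs to $L[Z]$.

**Theorem A.** *Assume (H), and let $0<\alpha<\omega_2$. Then every game $G(\alpha,\varphi)$ is determined, and there is an algorithm that computes its winner from $\varphi$.*

Hypothesis (H) holds in $L$, so the conjecture is true and needs no large cardinals. Every club in a c.c.c. extension contains a ground model club. Hence the conclusion of Theorem A is also consistent with Martin's Axiom and the failure of CH.

**Theorem B.** *Assume that ZFC is consistent. It is decidable, given $\varphi$ and a player, whether ZFC proves that this player wins $G(\omega_1,\varphi)$. Moreover, if ZFC proves that $G(\omega_1,\varphi)$ is determined, then it proves of one particular player that he wins.*

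**Method.** Our strategy loosely resembles the scheme by which Rabinovich and Fattal [RF25] solve Church's problem over continuous time. There, a player commits to a plan for the whole future and revises it only when *interrupted*. Idempotent factorizations make the arena finite, and plays are judged by cycles in a finite graph. A single schedule, independent of the specification, turns finite strategies into real ones.

In our setting a plan is a set of memory states, and an interruption is a club witnessing that some transition is nonstationary. A player cannot observe such interruptions at any countable stage. However, the order of constructibility arranges them in a sequence, and condensation lets him reconstruct that sequence at almost every stage. Like the schedule $2^{-i}$ of [RF25], this order is independent of the specification.

Section 3 uses this idea to solve a basic family of games. Sections 4 and 5 reduce all monadic games of length $\omega_1$ to that family, in ZFC. Sections 6 and 7 prove the two theorems.

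## 2. Preliminaries

### Types

A *word* is a nonempty sequence of length $<\omega_2$ over a finite alphabet. We write $w[\beta,\gamma)$ for a factor of $w$. For $x$ of length $\omega_1$, let $\mathrm{Stat}(x)$ be the set of letters that occur on a stationary set. It is nonempty.

The type $\mathrm{tp}_0(w)$ records the letters occurring in $w$ and the pairs $(a,b)$ such that some $a$ precedes some $b$. A *marking* of $w$ adds one bit to each position. Put
$$\mathrm{tp}_{k+1}(w)=\{\mathrm{tp}_k(w') : w'\text{ is a marking of }w\}.$$

We use the following standard facts.

* **(F1)** [Sh75, §2] Over a fixed alphabet there are finitely many $k$-types, each defined by an MSO sentence. The truth of a given sentence depends only on the $k$-type, for a suitable $k$. All this is effective.
* **(F2)** [Sh75, §2] The $k$-type of a concatenation depends only on the sequence $(t_i)$ of $k$-types of the factors. We denote it by $\prod t_i$. For a set $W$ of $k$-types, "$\prod t_i\in W$" is effectively an MSO property of $(t_i)$.
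* **(F3)** [Sh75, Theorem 1.1] For every $\omega_1$-word $w$ there is an unbounded $Y\subseteq\omega_1$ such that $\mathrm{tp}_k(w[\beta,\gamma))$ is the same for all $\beta<\gamma$ in $Y$.
* **(F4)** [BS73] The monadic theories of $\omega_1$ and of the class of ordinals below $\omega_2$ are decidable. In particular, one can compute the types of all words, of countable words and of $\omega_1$-words, as well as the operations $st$ and $s^\omega$.
* **(F5)** [BL69] In a monadic game of length $\omega$, one player has a finite-state winning strategy, and one can compute which.

### Offer games

Let $\mathcal A$ be a nonempty family of nonempty subsets of a finite set $N$. In each round of an *offer game* over $\mathcal A$, Proposer offers some $A\in\mathcal A$ and Chooser picks some $a\in A$. The end of the play and its winner depend only on the sequence of picks.

An offer game of fixed length with MSO payoff is a monadic game, in which an illegal pick loses.

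The next lemma is the game-type argument of [Ra09].

**Lemma 1.** *Suppose a game is played as a well-ordered sequence of blocks, each producing a value in $N$, and that its end and its winner depend only on the sequence of values. Suppose that, in every block, the sets into which player $p$ can force the value are exactly the members of $\mathcal A$. Consider the offer game over $\mathcal A$ in which Proposer has $p$'s objective.*

1. *Player $p$ wins the original game if and only if Proposer wins the offer game.*
2. *Suppose that in every block, for every $A\subseteq N$ outside $\mathcal A$, the opponent can force the value into $N\setminus A$. If Chooser wins the offer game, then the opponent wins the original game.*

*Proof.* (1) Given a winning strategy for Proposer, $p$ forces in each block the set it offers.

Conversely, given a winning strategy for $p$, Proposer maintains an actual play that follows it. He offers the set of values of all next blocks consistent with the strategy; this set is in $\mathcal A$. He then appends such a block with the value picked.

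(2) At a given history, let $B$ be the set of replies of Chooser's strategy to all possible offers. Then $N\setminus B\notin\mathcal A$, since the reply to this offer would lie both inside and outside $B$. So the opponent can force the value into $B$. He then extends the simulated history by an offer whose reply is the value obtained. ∎

For $\mathcal F\subseteq\mathcal P(N)$, the *stationary Muller game* $\mathsf S(\mathcal A,\mathcal F)$ is the offer game of length $\omega_1$ in which Proposer wins a sequence $x$ of picks if $\mathrm{Stat}(x)\in\mathcal F$.

The ordinary Muller game $\mathsf M(\mathcal A,\mathcal F)$ has length $\omega$, and uses the set of picks made infinitely often in place of $\mathrm{Stat}(x)$.

## 3. The interruption strategy

The following principle is an $\omega_1$-analogue of the latest appearance record [GH82].

> **(LAR)** For every finite nonempty set $E$ there is a function $\mathrm{rec}$, assigning to each $s\in E^{<\omega_1}$ a listing of $E$ without repetitions, with the following property. For every $x\in E^{\omega_1}$, one fixed listing of $E\setminus\mathrm{Stat}(x)$ is an initial segment of $\mathrm{rec}(x{\restriction}\delta)$ for all $\delta$ in some club.

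The record does not tell where this initial segment ends. Linear comparability of guesses at clubs is also what drives the strategy for the splitting game in [LS08].

**Lemma 2.** *(H) implies (LAR).*

*Proof.* Assume $E\subseteq\omega$. Let $\delta\le\omega_1$ be a limit ordinal, $s\in E^\delta$ and $e\in E$. Define $c(s,e)$ to be the first club of $\delta$, in the canonical well-order of $L[Z\cap\delta]$, on which $s$ omits $e$. Put $c(s,e)=\infty$ if there is none.

Let $\mathrm{rec}(s)$ list $E$ in increasing order of $c(s,e)$, with $\infty$ last, breaking ties numerically. At other lengths define $\mathrm{rec}$ arbitrarily.

Fix $x\in E^{\omega_1}$. By (H), $c(x,e)\ne\infty$ exactly when $e\notin\mathrm{Stat}(x)$. Choose a regular $\theta>\omega_1$ such that these finitely many clubs belong to $L_\theta[Z]$. For all $\delta$ in some club there is a countable
$$X\prec (L_\theta[Z],\in,Z,x)$$
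that has $\omega_1$ and these clubs as elements and satisfies $X\cap\omega_1=\delta$. Here $x$ is a predicate, and need not belong to $L[Z]$.

By condensation, the transitive collapse $\pi$ maps $X$ onto some $L_\gamma[Z\cap\delta]$ and preserves the canonical well-order. This level is an initial segment of the well-order of $L[Z\cap\delta]$.

The clubs of $\delta$ in this level are exactly the sets $\pi(C)=C\cap\delta$, where $C\in X$ is a club of $\omega_1$. By elementarity, $x$ omits $e$ on such a $C$ if and only if $x{\restriction}\delta$ omits $e$ on $C\cap\delta$. Therefore:

* if $e\notin\mathrm{Stat}(x)$, then $c(x{\restriction}\delta,e)=\pi(c(x,e))$;
* if $e\in\mathrm{Stat}(x)$, then $c(x{\restriction}\delta,e)$ is $\infty$ or lies outside $L_\gamma[Z\cap\delta]$.

So $\mathrm{rec}(x{\restriction}\delta)$ begins with the nonstationary letters, in the order given by the clubs $c(x,e)$ and the tie-breaking rule. That order does not depend on $\delta$. ∎

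**Lemma 3.** *Assume (LAR). Take a finite nonempty directed multigraph in which every vertex has an outgoing edge. In each round $\delta<\omega_1$, Scheduler names any vertex $v_\delta$, and his opponent names an edge $y(\delta)$ leaving $v_\delta$. Then Scheduler can ensure that $\mathrm{Stat}(y)$ is the set of edges of a closed walk.*

*Proof.* Let $E$ be the set of edges. A set $U$ of vertices is *closed under* $F\subseteq E$ if every edge of $F$ that starts in $U$ ends in $U$. Fix an ordering of the sets of vertices.

Given a listing $e_1,\dots,e_m$ of $E$, we define plans $U_0\supseteq\dots\supseteq U_m$. Let $U_{-1}$ be the set of all vertices. Let $U_j$ be the first inclusion-minimal nonempty subset of $U_{j-1}$ that is closed under $E\setminus\{e_1,\dots,e_j\}$. It exists because $U_{j-1}$ is itself closed under these edges. Thus $U_j$ is the plan after $j$ interruptions, and it depends only on $e_1,\dots,e_j$.

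In round $\delta$, Scheduler applies this construction to $\mathrm{rec}(y{\restriction}\delta)$ and names a vertex of $U_m$.

Consider a resulting play $y$, and put $F=\mathrm{Stat}(y)$. Let $e_1,\dots,e_j$ be the listing of $E\setminus F$ given by (LAR), and let $U=U_j$ be the corresponding plan. On a club we have $v_\delta\in U$, because the rest of the listing can only shrink the plan. Hence every edge of $F$ starts in $U$. It also ends in $U$, since $U$ is closed under $F$.

For $v\in U$, the vertices reachable from $v$ along $F$ form a nonempty subset of $U$ closed under $F$. By minimality this subset is $U$. So $(U,F)$ is strongly connected. Since $F\neq\emptyset$, some closed walk uses exactly the edges of $F$. ∎

**Proposition 4.** *Assume (LAR). The winner of $\mathsf M(\mathcal A,\mathcal F)$ also wins $\mathsf S(\mathcal A,\mathcal F)$.*

*Proof.* By (F5), the winner has a finite-state winning strategy. Form a graph whose vertices are the memory states reachable at the start of a round. Give each vertex one outgoing edge for every way a round can proceed from it under the strategy. The edge leads to the next memory state and is labelled with the pick.

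In $\mathsf S(\mathcal A,\mathcal F)$, this player starts round $\delta$ by choosing a memory state $v_\delta$ as in Lemma 3. He then plays the round as the finite-state strategy would from $v_\delta$. This determines an edge $y(\delta)$ leaving $v_\delta$.

The stationary picks are the labels of the edges in $\mathrm{Stat}(y)$, so they are the labels of a closed walk. Reaching this walk from the initial memory state and repeating it forever gives an $\omega$-play consistent with the winning strategy. Hence this set of labels is winning for the player. ∎

## 4. Two lemmas on words

This section and the next use only ZFC. The first lemma is a form of the Büchi–Shelah analysis of $\omega_1$ [BS73, Sh75]. We prove the version we need.

A pair $(s,T)$ is a *$k$-profile* of an $\omega_1$-word $w$ if there are a club $C\subseteq\omega_1\setminus\{0\}$ and a map $h:C\to T$ such that $h^{-1}(t)$ is stationary for every $t\in T$, and
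$$\mathrm{tp}_k(w[0,\delta))=s,\qquad \mathrm{tp}_k(w[\delta,\delta'))=h(\delta)\qquad\text{for all }\delta<\delta'\text{ in }C.$$
Every smaller club witnesses the same profile.

**Lemma 5.** *Every $\omega_1$-word has a $k$-profile. Two words with a common $k$-profile have the same $k$-type.*

*Proof.* Take $Y$ as in (F3), with $0\notin Y$ and common type $e$. Let $C$ be the club of limit points of $Y$. For $\delta<\delta'$ in $C$, let $\beta$ be the first element of $Y$ above $\delta$. Then
$$\mathrm{tp}_k(w[\delta,\delta'))=\mathrm{tp}_k(w[\delta,\beta))\,e^\omega,$$
which does not depend on $\delta'$. Likewise $\mathrm{tp}_k(w[0,\delta))=\mathrm{tp}_k(w[0,\min Y))\,e^\omega$. Shrinking $C$ to avoid the nonstationary fibres gives a profile.

Every profile $(s,T)$ has the following property:

> $(*)$ $st=s$ for all $t\in T$, and every nonempty countable product of elements of $T$ equals its first factor.

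For $st$, and for products of length $2$ or $\omega$, choose increasing points of $C$ in the prescribed fibres and use that $C$ is closed. Other lengths follow by induction, cutting a product of limit length into $\omega$ pieces.

We prove the second assertion by induction on $k$, for all alphabets. For $k=0$ the type of the word is $s$.

Let $w$ and $v$ have the $(k+1)$-profile $(s,T)$, witnessed by $(C,h_w)$ and $(D,h_v)$. Let $w'$ be a marking of $w$. Take a $k$-profile $(s',T')$ of $w'$, witnessed by a map $h'$ on a club contained in $C$. Let $R$ be the set of pairs $(h_w(\delta),h'(\delta))$ that occur stationarily often. Then $R$ projects onto both $T$ and $T'$. Also $s'\in s$, and $t'\in t$ whenever $(t,t')\in R$.

Split each $h_v^{-1}(t)$ into stationary pieces, one for each $t'$ with $(t,t')\in R$. For $\delta$ in the piece for $(t,t')$, mark the factor of $v$ from $\delta$ to the next point of $D$ so that it has $k$-type $t'$. Mark $v[0,\min D)$ so that it has $k$-type $s'$.

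By $(*)$, the resulting marking $v'$ has the $k$-profile $(s',T')$. By induction, $\mathrm{tp}_k(v')=\mathrm{tp}_k(w')$. Thus $\mathrm{tp}_{k+1}(w)\subseteq\mathrm{tp}_{k+1}(v)$, and equality follows by symmetry. ∎

Having a given profile is an MSO property. So by (F4) we can list all $k$-profiles together with their $k$-types.

Now let $M$ be the finite semigroup of $k$-types of countable words, and let $M^1$ be $M$ with an identity adjoined. Recall Green's relations: $a\,\mathcal R\,b$, $a\,\mathcal L\,b$ and $a\,\mathcal J\,b$ mean that $a$ and $b$ generate the same right, left and two-sided ideal, respectively. Finite semigroups are *stable* [Pi86]: $a\,\mathcal J\,ab$ implies $a\,\mathcal R\,ab$, and $b\,\mathcal J\,ab$ implies $b\,\mathcal L\,ab$.

Let $K'\subsetneq K$ be two-sided ideals of $M$ with no ideal strictly between them. We allow $K'=\emptyset$. Then $J=K\setminus K'$ is a $\mathcal J$-class, since $K'\cup M^1aM^1=K$ for every $a\in J$.

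For $a\in J$, put $\lambda(a)=f^\omega$, where $f$ is an idempotent with $f\,\mathcal R\,a$. If there is no such idempotent, put $\lambda(a)=a$. The choice of $f$ does not matter: $\mathcal R$-equivalent idempotents $f,g$ satisfy $fg=g$ and $gf=f$, so
$$g^\omega=(fg)^\omega=f(gf)^\omega=f^\omega.$$

**Lemma 6.** *Let $\gamma$ be a countable limit ordinal. Let $(a_i)_{i<\gamma}$ be a sequence in $K$ whose proper nonempty initial products all lie in $J$. Then for every $i<\gamma$ we have $a_i\in J$ and $\prod_{i\le j<\gamma}a_j=\lambda(a_i)$.*

*Proof.* A product over a nonempty bounded interval lies in $K$. It is a factor of a proper initial product, so it does not lie in $K'$. Hence it lies in $J$.

By Ramsey's theorem there is a cofinal sequence $i<j_0<j_1<\cdots$ such that all products over $[j_m,j_n)$, for $m<n$, equal one idempotent $e$. Let $s$ be the product over $[i,j_1)$. Then $se=s$, and the product we want is $se^\omega$.

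By stability, $s\,\mathcal R\,a_i$ and $s\,\mathcal L\,e$. Write $e=ys$ with $y\in M^1$, and put $f=sy$. Then $f^2=sey=f$ and $fs=se=s$. So $f$ is an idempotent $\mathcal R$-equivalent to $a_i$, and $f^\omega=s(ys)^\omega=se^\omega$. ∎

## 5. Reduction to stationary Muller games

A *reset game* is an offer game over $\mathcal A$ with the following additional data:

* a finite set $Q$ of states, with an initial state;
* a transition map $(q,a)\mapsto qa$ from $Q\times N$ to $Q\cup\{\top,\bot\}$;
* a reset state $\ell\in Q\cup\{\top,\bot\}$;
* a family $\mathcal F\subseteq\mathcal P(N)$.

Each pick updates the state. At the start of every countable limit round the state becomes $\ell$. Reaching $\top$ ends the play with a win for Proposer, and reaching $\bot$ ends it with a win for Chooser. Proposer wins a play $x$ of length $\omega_1$ if $\mathrm{Stat}(x)\in\mathcal F$.

**Lemma 7.** *From a reset game one can compute either a player who wins it, or a stationary Muller game $\mathsf S$ with these two properties:*

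* *Proposer wins $\mathsf S$ if and only if he wins the reset game.*
* *If Chooser wins $\mathsf S$, then he wins the reset game.*

*Proof.* Let $Q_\top$ be the least set that contains $\top$ and every $q\in Q$ having an offer $A$ with $qA\subseteq Q_\top$. Let $Q_\bot$ be the least set that contains $\bot$ and every $q\in Q$ such that $qA$ meets $Q_\bot$ for all offers $A$. From these sets the respective player wins in finitely many rounds. So we may assume that the initial state lies in $D=Q\setminus(Q_\top\cup Q_\bot)$.

Call $A$ *safe* at $q\in D$ if $qA\cap Q_\bot=\emptyset$. At every $q\in D$ a safe offer exists, and every safe offer has a pick leading into $D$.

Until the next limit round, Proposer can therefore ensure that the play stays in $D$ or enters $Q_\top$, by making safe offers. Chooser can ensure that it stays in $D$ or enters $Q_\bot$: he answers a safe offer by staying in $D$, and an unsafe offer by entering $Q_\bot$. Call these the *default* behaviours. They show that Proposer wins if $\ell\in Q_\top$ and that Chooser wins if $\ell\in Q_\bot$.

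Suppose $\ell\in D$. Let $\mathsf S=\mathsf S(\mathcal A',\mathcal F)$, where
$$\mathcal A'=\bigl\{\{a\in A:\ell a\in D\} : A\text{ is safe at }\ell\bigr\}.$$
Identify round $\xi$ of $\mathsf S$ with the $\xi$-th limit round of the reset game. This identification is the identity on a club, so it preserves the set of stationary picks.

If Proposer wins $\mathsf S$, then at limit rounds he makes a safe offer that induces the offer prescribed by his strategy. Elsewhere he plays by default. Either the play enters $Q_\top$, or it stays in $D$ and its limit rounds form a winning play of $\mathsf S$.

If Chooser wins $\mathsf S$, he uses his strategy to answer safe offers at limit rounds, and otherwise plays by default. He wins for the same reason.

Finally, suppose Proposer has a winning strategy in the reset game. In plays that follow it, it makes only safe offers at states of $D$. He plays $\mathsf S$ by simulating this strategy, supplying picks that stay in $D$ at all non-limit rounds. The simulated play lasts $\omega_1$ rounds and is winning, so he wins $\mathsf S$. ∎

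**Theorem 8 (ZFC).** *There is an algorithm which, given $\varphi$ and a player $p$, asks finitely many questions of the form "does Proposer win $\mathsf S(\mathcal A,\mathcal F)$?" and has these properties:*

1. *If all answers are correct, it accepts exactly when $p$ wins $G(\omega_1,\varphi)$.*
2. *If all positive answers are correct and it accepts, then $p$ wins $G(\omega_1,\varphi)$.*

*Moreover, if all stationary Muller games are determined, then so are all monadic games of length $\omega_1$.*

*Proof.* Choose $k$ for $\varphi$ by (F1). Let $M$ be as in Section 4, and let $M_\infty$ be a disjoint copy of the set of $k$-types of $\omega_1$-words. The *value* of a word of length at most $\omega_1$ is its type, taken in $M$ or $M_\infty$ according to its length.

Choose a maximal chain of ideals
$$M=K_0\supsetneq K_1\supsetneq\dots\supsetneq K_n=\emptyset,$$
and put $N_r=K_r\cup M_\infty$.

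**Blocks.** A *$0$-block* is one round of the monadic game. To play an *$(r+1)$-block*, the players play $r$-blocks in succession. They stop as soon as the concatenation of the completed $r$-blocks has its value in $N_{r+1}$. This is tested after each $r$-block and at each limit of $r$-blocks.

They stop at the latest when the length reaches $\omega_1$. An $r$-block has its value in $N_r$. Since $N_n=M_\infty$, an $n$-block is the whole game.

Let $\mathcal A_r$ be the family of subsets of $N_r$ into which $p$ can force the value of an $r$-block. Say that $r$-blocks are *determined* if the opponent can force the complement of every other subset of $N_r$. A $0$-block is a finite game. So $0$-blocks are determined and $\mathcal A_0$ is computable.

**Inductive step.** Fix $W\subseteq N_{r+1}$. Put $J=K_r\setminus K_{r+1}$, and let $\lambda$ be as in Section 4. Let $O_W$ be the following offer game over $\mathcal A_r$: the picks are multiplied until the product lies in $N_{r+1}$, and Proposer wins if it then lies in $W$. By Lemma 1, $W\in\mathcal A_{r+1}$ if and only if Proposer wins $O_W$.

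A first pick $a_0\notin J$ ends $O_W$. We claim that after a first pick $a_0\in J$, the rest of $O_W$ is the following reset game.

* The set of states is $J$, the initial state is $a_0$, and transitions are given by multiplication.
* Elements of $W$ are identified with $\top$, and elements of $N_{r+1}\setminus W$ with $\bot$.
* The reset state is $\lambda(a_0)$.
* $\mathcal F$ consists of the sets $S\subseteq J$ such that $(\lambda(a_0),\lambda[S])$ is a $k$-profile of some $\omega_1$-word with value in $W$.

Omitting the first round affects neither limit rounds nor stationarity. While the play continues, its product lies in $J$. By Lemma 6, the product at any countable limit round is therefore $\lambda(a_0)$.

It remains to check plays $(a_i)_{i<\omega_1}$ of full length. Let $S$ be the set of stationary picks. Choose countable words $u_i$ of type $a_i$, and let $w$ be their concatenation. There is a club of limit ordinals $\gamma$ such that $u_\gamma$ starts at position $\gamma$ and $a_\gamma\in S$. For $\gamma<\gamma'$ in this club, Lemma 6 gives
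$$\mathrm{tp}_k(w[0,\gamma))=\lambda(a_0),\qquad \mathrm{tp}_k(w[\gamma,\gamma'))=\lambda(a_\gamma).$$
So $(\lambda(a_0),\lambda[S])$ is a profile of $w$. By Lemma 5, the value of $w$ is in $W$ exactly when $S\in\mathcal F$. This proves the claim.

**Determinacy.** Suppose all stationary Muller games are determined. By Lemma 7, so are all reset games. Then $O_W$, which is one finite round followed by reset games, is determined. By Lemma 1(2), determinacy passes from $r$-blocks to $(r+1)$-blocks. The case $r=n$ gives the last assertion of the theorem.

**The algorithm.** Proposer wins $O_W$ exactly when there is $A\in\mathcal A_r$ such that each $a_0\in A$ either lies in $W$, or lies in $J$ and starts a reset game that he wins. By Lemma 7 we can thus compute $\mathcal A_{r+1}$ from $\mathcal A_r$ with the permitted questions. Accept if the set of values in $M_\infty$ that satisfy $\varphi$ belongs to $\mathcal A_n$. This gives (1).

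For (2), let the algorithm always include $N_r$ in the $r$-th computed family, so that this family is nonempty. By induction, each computed family is contained in the true $\mathcal A_r$, because a winning strategy that uses fewer offers remains winning when more offers are available. ∎

## 6. Proof of Theorem A

Assume (H). By Lemma 2, Proposition 4 and (F5), stationary Muller games are determined and their winners are computable. Theorem 8 now proves Theorem A for $\alpha=\omega_1$, and with it the conjecture.

For other lengths we extend the method of [Ra09]. Fix the alphabet and $k$. Let $g(\alpha)$ be the family of sets of $k$-types that I can force in $\alpha$ rounds. Call $\alpha$ *determined* if II can force the complement of every other set of $k$-types. There are two closure properties.

**(a)** If $\alpha$ and $\beta$ are determined, then so is $\alpha+\beta$, and $g(\alpha+\beta)$ is computable from $g(\alpha)$ and $g(\beta)$. Indeed, I can force $W$ if
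$$\{s:\{t:st\in W\}\in g(\beta)\}\in g(\alpha),$$
and otherwise II can force its complement.

**(b)** Let $\kappa\in\{\omega,\omega_1\}$, and let $\alpha_i$ $(i<\kappa)$ be determined ordinals with the same $g(\alpha_i)=\mathcal A$. Then $\sum_i\alpha_i$ is determined, and $g(\sum_i\alpha_i)$ is a computable function $\mathcal A\cdot\kappa$ of $\mathcal A$ and $\kappa$. This follows from Lemma 1, because by (F2) the relevant offer games are monadic games of length $\kappa$.

**Determinacy.** We use induction on $\alpha<\omega_2$. By (a), it suffices to treat additively indecomposable ordinals $\alpha=\omega^\beta>1$.

If $\beta$ is a successor, then $\alpha$ is the sum of $\omega$ copies of the preceding indecomposable. If $\beta$ is a limit, then, since $g$ has finite range, there is an increasing cofinal sequence of indecomposables below $\alpha$, of length $\mathrm{cf}(\alpha)$, on which $g$ is constant. Its sum is $\alpha$. In both cases (b) applies.

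**Computability.** By Cantor normal form and (a), it suffices to compute $g(\alpha)$ for indecomposable $\alpha$. We use this observation:

> $(\dagger)$ If $\gamma\le\eta\le\gamma'$ and $g(\gamma)=g(\gamma')$, then $g(\eta\omega)=g(\gamma'\omega)$.

It follows from (a) and (b), since $\eta\omega=(\gamma+\eta)\omega$ and $\gamma'\omega=(\gamma'+\eta)\omega$.

First let $\alpha=\rho\,\omega^\beta$, where $\rho=\omega_1^m$, $m<\omega$ and $\beta<\omega_1$. If $\beta$ is finite, apply (b) finitely often. Otherwise search for $n<n'<\omega$ with $g(\rho\omega^n)=g(\rho\omega^{n'})$. By $(\dagger)$, the family $b=g(\rho\omega^{n+1})$ satisfies $b\cdot\omega=b$. Induction, using the decompositions above, gives $g(\rho\omega^\beta)=b$ for all countable $\beta>n$.

The remaining case is $\alpha\ge\omega_1^\omega$. Search for $n<n'<\omega$ with $g(\omega_1^n)=g(\omega_1^{n'})$. Put $b=g(\omega_1^n\omega)$ and $c=g(\omega_1^{n+1})$. From $(\dagger)$ and the identity $\omega\cdot\omega_1=\omega_1$ we obtain
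$$b\cdot\omega=c\cdot\omega=b,\qquad b\cdot\omega_1=c,\qquad c\cdot\omega_1=(c\cdot\omega)\cdot\omega_1=c.$$
By the same induction, every indecomposable $\alpha$ with $\omega_1^n\omega\le\alpha<\omega_2$ has $g(\alpha)=b$ if $\mathrm{cf}(\alpha)=\omega$, and $g(\alpha)=c$ if $\mathrm{cf}(\alpha)=\omega_1$.

These computations are uniform in $k$ and the alphabet, and use only a fixed finite amount of information about $\alpha$. ∎

**Remark.** The proof used (H) only through (LAR), and (LAR) is exactly what the algorithm for $\omega_1$ needs. Each instance of (LAR) says that I wins a certain monadic game, in which I plays listings and II plays letters. These instances hold in $L$, so the algorithm names I as the winner of each. Hence the algorithm is correct on all inputs if and only if (LAR) holds.

## 7. Proof of Theorem B

Call $(\mathcal A,\mathcal F)$ *blindly winnable* if there is a nonempty $\mathcal O\subseteq\mathcal A$ such that every $S\subseteq\bigcup\mathcal O$ that meets all members of $\mathcal O$ belongs to $\mathcal F$. This property is decidable.

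In ZFC it implies that Proposer wins $\mathsf S(\mathcal A,\mathcal F)$. He partitions $\omega_1$ into stationary sets indexed by $\mathcal O$, and offers each $A\in\mathcal O$ on its own piece.

Let $\mathrm{Add}(\omega_1,\mu)$ be the forcing that adds $\mu$ subsets of $\omega_1$ with countable conditions. We use three standard facts (see [Je03] and [Cu10]):

* Countably closed forcing adds no countable sequences of ground model elements, and preserves stationary subsets of $\omega_1$.
* Under CH, $\mathrm{Add}(\omega_1,\omega_2)$ has the $\omega_2$-chain condition.
* A separative countably closed poset of size $\omega_1$, in which every condition has $\omega_1$ pairwise incompatible extensions, is forcing equivalent to $\mathrm{Add}(\omega_1,1)$.

Generic plays with added clubs were used against the splitting game in [LS08]. We combine them with a minimality argument.

**Proposition 9.** *Let $V$ satisfy CH, and let $G$ be $\mathrm{Add}(\omega_1,\omega_2)$-generic over $V$. In $V[G]$, Proposer wins $\mathsf S(\mathcal A,\mathcal F)$ only if $(\mathcal A,\mathcal F)$ is blindly winnable.*

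*Proof.* Suppose the pair is not blindly winnable, and let $\sigma:N^{<\omega_1}\to\mathcal A$ be a strategy in $V[G]$. By CH and the chain condition, $\sigma$ depends on at most $\omega_1$ coordinates of $G$. Absorbing these into the ground model, we may assume $\sigma\in V$.

Work in $V$. Let $\mathcal T$ be the tree of countable sequences of picks consistent with $\sigma$. It is closed under unions of countable chains.

**Choosing a target.** Say that $s\in\mathcal T$ *secures* $\mathcal O\subseteq\mathcal A$ if the second player wins the following Banach–Mazur game. The players alternately choose nodes $s\subseteq s_0\subsetneq s_1\subsetneq\cdots$ of $\mathcal T$, and the second player wins if $\sigma(\bigcup_n s_n)\in\mathcal O$.

Every node secures $\mathcal A$, and no node secures $\emptyset$. Whatever a node secures, its extensions secure too. If $s$ secures two families, it secures their intersection: on each turn, apply the first strategy and then apply the second to the result.

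Choose $s^*$ and $\mathcal O$ such that $s^*$ secures $\mathcal O$ and $|\mathcal O|$ is least possible. Then:

> $(\ddagger)$ If $A\in\mathcal O$, no extension of $s^*$ secures $\mathcal A\setminus\{A\}$.

Since the pair is not blindly winnable, there is $S\subseteq\bigcup\mathcal O$ that meets every member of $\mathcal O$ and satisfies $S\notin\mathcal F$.

**The forcing.** Let $\mathbb P$ consist of the pairs $(s,d)$ such that:

* $s^*\subseteq s\in\mathcal T$;
* $d\subseteq\mathrm{dom}(s)\setminus\mathrm{dom}(s^*)$ is closed in $\omega_1$;
* if $\delta\in d$ and $\sigma(s{\restriction}\delta)$ meets $S$, then $s(\delta)\in S$.

A condition $(s',d')$ extends $(s,d)$ if $s\subseteq s'$ and $d'\cap\mathrm{dom}(s)=d$. In particular, the first coordinate can be extended freely within $\mathcal T$.

The poset is countably closed. Given a strictly decreasing $\omega$-sequence, let $s$ be the union of its first coordinates. Append a pick from $\sigma(s)$, in $S$ if possible, and add the point $\mathrm{dom}(s)$ to the union of the second coordinates.

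The poset has size $\omega_1$. Any ordinal $\ge\mathrm{dom}(s)$ can be made the next element of $d$, so the poset is separative and every condition has $\omega_1$ pairwise incompatible extensions.

Hence $V[G]$ is a countably closed forcing extension of some $V[G_0]$, where $G_0$ is $\mathbb P$-generic. Let $x$ be the generic play and $D$ the generic club. The play $x$ is consistent with $\sigma$. It suffices to prove $\mathrm{Stat}(x)=S$ in $V[G_0]$, since this persists to $V[G]$.

**Proof that $\mathrm{Stat}(x)\subseteq S$.** Let $\tau$ be a strategy by which $s^*$ secures $\mathcal O$. Consider finite runs that follow $\tau$, have even length, and consist of initial segments of $x$. By genericity, each such run can be prolonged by two moves to another such run, ending above any prescribed countable height.

There are only countably many such runs below any given height. So, for all $\delta$ in some club, the prolongation can be found below $\delta$ whenever the run and the prescribed height lie below $\delta$. For such $\delta$, the node $x{\restriction}\delta$ is the union of an infinite run following $\tau$. This run belongs to $V$, so $\sigma(x{\restriction}\delta)\in\mathcal O$. If also $\delta\in D$, then $x(\delta)\in S$.

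**Proof that $S\subseteq\mathrm{Stat}(x)$.** Let $a\in S$, and choose $A\in\mathcal O$ with $a\in A$. Suppose $(s,d)$ forces that $\dot C$ is a club.

Define a strategy for the second player above $s$, starting with $d_{-1}=d$. Given the move $s_{2n}$, extend $(s_{2n},d_{n-1})$ to a condition $(s_{2n+1},d_n)$ that forces into $\dot C$ a specific ordinal strictly between $\mathrm{dom}(s_{2n})$ and $\mathrm{dom}(s_{2n+1})$. Play $s_{2n+1}$.

By $(\ddagger)$, some run following this strategy has a union $t$ with $\sigma(t)=A$. Put $\delta=\mathrm{dom}(t)$. Then
$$\Bigl(t^\frown a,\ \bigcup_n d_n\cup\{\delta\}\Bigr)$$
is a condition extending $(s,d)$. It forces $\delta\in\dot C$ and $x(\delta)=a$. So $a\in\mathrm{Stat}(x)$.

Thus $\mathrm{Stat}(x)=S\notin\mathcal F$, and $\sigma$ is not winning. ∎

*Proof of Theorem B.* Run the algorithm of Theorem 8 on $(\varphi,p)$, answering a question positively exactly when the pair is blindly winnable. This is a terminating computation, so ZFC verifies its outcome.

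If it accepts, then ZFC proves that $p$ wins, by Theorem 8(2).

Suppose it rejects. In the $\mathrm{Add}(\omega_1,\omega_2)$-extension of $L$, all the answers are correct by Proposition 9. By Theorem 8(1), $p$ does not win there. Hence ZFC does not prove that $p$ wins.

Finally, if the algorithm rejects for both players, then the game is undetermined in that same extension. So if ZFC proves that the game is determined, the algorithm accepts for one player, and ZFC proves that this player wins. ∎
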